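\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\advance\hoffset-15mm \advance\textwidth30mm

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Algebraic extensions of algebraic isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a polynomial family of closed embeddings of a smooth affine variety $X$ into $\C^n$. We show that any two of its members differ by a tame automorphism of $\C^{n+14}$, whatever $n$ and $\dim X$ are. Thus, up to a universal error in the ambient dimension, an isomorphism between smooth subvarieties of $\C^n$ has an algebraic extension exactly when it is isotopic to the inclusion. Up to such an error, the existence of an extension is also preserved by specialization. For singular varieties no fixed number of additional coordinates is enough.
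\end{abstract}
\maketitle

\section*{Introduction}

Take two smooth closed subvarieties $X_1,X_2\subset\C^n$ of dimension $d$ and an isomorphism $\Psi$ between them. By the theorem of Kaliman, Nori and Srinivas \cite{Ka91}, \cite{Sr}, an algebraic automorphism of $\C^n$ induces $\Psi$ once $n\ge 2d+2$. For $n=2d+1$ a holomorphic automorphism still does \cite{Ka15}, but Fedorov \cite{Fe} has recently shown that the algebraic bound cannot be lowered. One may view $\C^n$ as $\C^n\times\{0\}\subset\C^m$ and ask for the least $m$ such that $\Psi$ extends to an algebraic automorphism of $\C^m$. The theorem just quoted gives $m\le\max(n,2d+2)$, which for a hypersurface means doubling the dimension.

There is a natural obstruction. Call a morphism $F:X\times\C\to\C^n$, $(x,t)\mapsto F_t(x)$, an \emph{isotopy} if every $F_t$ is a closed embedding. Call it a \emph{proper} isotopy if $(F,t):X\times\C\to\C^{n+1}$ is a closed embedding. If $\Psi$ extends to $\C^m$, then an isotopy in $\C^{m+1}$ joins it to the inclusion of $X_1$ (Lemma \ref{converse}). In differential topology, isotopies of compact submanifolds always extend to the ambient space. The literal algebraic analogue is false: an embedding $f$ of an affine space with $f(0)=0$ is joined to a linear one by $f(tx)/t$, while a non-rectifiable embedding $\C^3\to\C^4$ was found in \cite{OAI}.

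Our main result is that this failure is bounded, uniformly in $X$, $d$ and $n$. A \emph{shear} is an automorphism that adds to one coordinate a polynomial in the others. Compositions of shears are tame.

\begin{thm}\label{main}
Let $F$ be an isotopy of a smooth affine variety $X$ in $\C^n$. Then the isomorphism $F_1\circ F_0^{-1}$ extends to an automorphism of $\C^{n+14}$ which is a composition of shears. If $F$ is proper, there is a composition $\Phi_t$ of shears of $\C^{n+14}$, depending polynomially on $t$, such that $\Phi_t\circ F_0=F_t$ for all $t$.
\end{thm}

\begin{cor}\label{appl}
Let $X\subset\C^n$ be a smooth closed subvariety and $\Psi:X\to\C^n$ a closed embedding.
\begin{enumerate}
\item The least $m\ge n$ for which $\Psi$ extends to an automorphism of $\C^m$, and the least $m\ge n$ for which $\Psi$ is isotopic to the inclusion in $\C^m$, differ by at most $14$.
\item Every element of the group generated by the algebraic $\C_+$-actions on $X$ extends to a tame automorphism of $\C^{n+14}$.
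\item If $X$ is the total space of a vector bundle, of any rank, over a variety of dimension $e$, then $\Psi$ extends to an automorphism of $\C^{n+2e+15}$.
\item If $\Psi$ is isotopic to the inclusion in $\C^n$, then the minimal numbers of generators of the ideals of $X$ and $\Psi(X)$ differ by at most $14$.
\end{enumerate}
\end{cor}

The theorem also shows that, with a similar loss, extendability is a closed condition.

\begin{thm}\label{special}
Let $X$ be a smooth affine variety, $C$ a smooth curve, and $f,g:X\times C\to\C^n\times C$ closed embeddings over $C$. If $f_c\circ g_c^{-1}$ extends to an automorphism of $\C^n$ for uncountably many $c\in C$, then for every $c\in C$ it extends to a tame automorphism of $\C^{n+29}$.
\end{thm}

Neither the isotopy nor the smoothness can be omitted from Theorem \ref{main}, even if $14$ is replaced by a larger constant.

\begin{thm}\label{sharp}
For every $k\ge0$ there are a hypersurface $X$ in some $\C^n$ and an automorphism $\Psi$ of $X$ that extends to no automorphism of $\C^{n+k}$. One can arrange either that
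\begin{enumerate}
\item $X$ is smooth, or that
\item $X$ is normal and a proper isotopy joins $\Psi$ to the identity.
\end{enumerate}
\end{thm}

Theorem \ref{main} is a nonlinear relative of Lindel's theorem \cite{Li} on vector bundles over $X\times\C$, and we borrow from that theory. We use Quillen's patching \cite{Qu} with Suslin's refinement for elementary matrices \cite{Su}, Roitman's rescaling of the parameter \cite{Ro}, and a projection as in the presentation lemmas of Lindel and Gabber \cite{CHK}. Local-global principles for tame automorphisms over a ring of coefficients are due to Berson, van den Essen and Wright \cite{BEW}. Like our Lemma \ref{dilation}, they use Smith's commutator trick \cite{Sm}. Exchanging coordinates one at a time goes back to \cite{Ka91}, \cite{Sr} and, in the birational setting, to \cite{MP}.

Two features of the linear theory do not carry over. First, being an embedding is not a local property on $X$. We deal with this by keeping a partition of unity in the additional coordinates. Second, we cannot descend an isotopy along an \'etale map $X\to\C^d$. Instead we \emph{extend} it to an affine modification of $\C^{d+1}$ that contains a neighborhood in $X$ of a given point (Proposition \ref{extend}). This is the main step. Near that point the modification is an open subset of an affine space, for the same reason that blow-ups in Gromov's observation \cite{Gr}, \cite{BB} are uniformly rational.

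\section{Locally ambient isotopies}

Varieties are complex and irreducible. Until Section \ref{sing}, $X$ is a smooth affine variety of dimension $d$ and $A=\C[X]$. We identify a morphism $X\to\C^n$ with an element of $A^n$. It is a closed embedding exactly when its entries generate $A$. The symbol $0^k$ stands for $k$ zero entries.

\begin{defi}
For a $\C$-algebra $R$, let $E_n(R)$ be the group generated by the shears of $n$-space with coefficients in $R$. It acts on $B^n$ for every $R$-algebra $B$. We write $f\sim g$ \emph{over $R$} if $f,g\in B^n$ lie in the same orbit.
\end{defi}

\begin{rem}\label{replace}
(1) If the entries of $f$ other than the $i$-th generate $B$ over $R$, then a shear replaces the $i$-th entry by any prescribed element of $B$.

(2) The relation $\sim$ is preserved by compatible homomorphisms $R\to R'$, $B\to B'$. The group $E_n(\C)$ contains the translations and $\SL_n(\C)$.
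\end{rem}

An isotopy is an element $F\in A[t]^n$. It is proper exactly when its entries generate $A[t]$ over $\C[t]$. We write $F_h$ for the result of substituting $h$ for $t$.

\begin{defi}\label{ambient}
An isotopy $F$ is \emph{ambient} if $F\sim F_0$ over $\C[t]$. For $0\ne a\in A$, make $A_a[t]$ an algebra over $\C[z^{\pm1},t]$ by $z\mapsto a$. We call $F$ \emph{$a$-ambient} if $F\sim F_0$ over $\C[z^{\pm1},t]$. We call $F$ \emph{locally ambient} if for every $o\in X$ it is $a$-ambient for some $a$ with $a(o)\ne0$.
\end{defi}

Properness costs only one coordinate.

\begin{lem}\label{proper}
For every isotopy $F$ there is $b\in A[t]$ such that $(F,b)$ is a proper isotopy.
\end{lem}

\begin{proof}
The map $(F,t)$ is an injective immersion. By Zariski's main theorem, $X\times\C$ is open in an affine variety $W$ to which $(F,t)$ extends as a finite morphism. Put $\partial=W\setminus(X\times\C)$, so that $\dim\partial\le d$.

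Each $X\times\{\tau\}$ is closed in $W$ because $F_\tau$ is proper. Hence $\partial\cap\{t=\tau\}$ is open and closed in the fiber $\{t=\tau\}$, which has pure dimension $d$. It follows that $t(\partial)$ is finite. Let $e(t)$ be a polynomial whose roots are simple and form the set $t(\partial)$.

Choose $\beta\in\C[W]$ equal to $1$ on $\partial$ and to $0$ on the closed set $X\times t(\partial)$. Then $b=\beta/e$ lies in $A[t]$. Its graph is closed in $W\times\C$, since the equation $eb=\beta$ has no solution over $\partial$. Thus $(F,b,t)$ is a finite injective immersion, that is, a closed embedding.
\end{proof}

\begin{lem}\label{dilation}
Let $\Phi_s\in E_n(\C[z^{\pm1},s])$. There is $M\ge1$ such that
$$(y,u_1,u_2)\mapsto\bigl(\Phi_{s+z^Mu_1}\circ\Phi_s^{-1}(y),\,u_1,u_2\bigr)$$
belongs to $E_{n+2}(\C[z,s])$.
\end{lem}

\begin{proof}
Put $R=\C[z^{\pm1},s]$ and let $\eps$ be a new variable. Call a shear in $(y,u_1,u_2)$ over $R[\eps]$ \emph{small} if the polynomial it adds is divisible by $\eps$ and does not involve both $u_1$ and $u_2$. Let $\cS$ be the group generated by the small shears. We claim that
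\begin{equation}\label{conj}
\sigma\,\gamma(\eps^2)\,\sigma^{-1}\in\cS\quad\text{for every }\gamma(\eps)\in\cS\text{ and every shear }\sigma\in E_n(R).
\end{equation}
We may assume that $\gamma$ is a small shear. The conjugate by $\sigma$ of a small shear changing $u_1$ or $u_2$ is again small. So suppose that $\gamma(\eps^2)$ adds $\eps^2p$ to $y_j$, where $p$ is free of $y_j$ and of, say, $u_2$. Then $\gamma(\eps^2)=\beta^{-1}\alpha^{-1}\beta\alpha$, where $\alpha$ adds $\eps p$ to $u_2$ and $\beta$ adds $\eps u_2$ to $y_j$.

The shear $\sigma\alpha\sigma^{-1}$ is small. If $\sigma$ changes $y_j$, it commutes with $\beta$. If $\sigma$ adds $r(y)$ to $y_l$ with $l\ne j$, then $\sigma\beta\sigma^{-1}$ is the small shear adding $r(\dots,y_j+\eps u_2,\dots)-r(y)$ to $y_l$, followed by $\beta$. This proves \eqref{conj}.

Write $\Phi_s=\sigma_{k,s}\cdots\sigma_{1,s}$ as a product of shears. Put $\Gamma_0={\rm id}$ and
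$$\Gamma_i(\lambda)=\bigl(\sigma_{i,s+\lambda}\,\sigma_{i,s}^{-1}\bigr)\bigl(\sigma_{i,s}\,\Gamma_{i-1}(\lambda)\,\sigma_{i,s}^{-1}\bigr),$$
so that $\Gamma_k(\lambda)=\Phi_{s+\lambda}\Phi_s^{-1}$. For $\lambda=\eps^{2^i}u_1$ the first factor is a small shear. By \eqref{conj} and induction, $\Gamma_i(\eps^{2^i}u_1)\in\cS$. Now express $\Gamma_k(\eps^{2^k}u_1)$ as a product of small shears and substitute a high power of $z$ for $\eps$. This removes all negative powers of $z$.
\end{proof}

We can now prove the local-global principle.

\begin{thm}\label{patch}
If a proper isotopy $F$ is locally ambient, then $(F,0^4)$ is ambient.
\end{thm}

\begin{proof}
Every element of $A$ is a polynomial in $F$ and $t$. Substituting any $h\in A[t]$ for $t$, we see that the entries of $(F_h,h)$ generate $A[t]$ over $\C[t]$. Put $G(h)=(F_h,h,0,0,0)$.

Suppose that $F$ is $a$-ambient. Then there is $\Phi_s\in E_n(\C[z^{\pm1},s])$ with $\Phi_h(F_0)=F_h$ for $z=a$ and all $h$. Take $M$ from Lemma \ref{dilation}, and regard the automorphism given there as an element of $E_{n+4}(\C)$ in the coordinates $(y,s,z,u_1,u_2)$. For $h,b\in A[t]$ and $h'=h+a^Mb$ we get, over $\C[t]$,
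$$G(h)\sim(F_h,h,a,b,0)\sim(F_{h'},h,a,b,0)\sim(F_{h'},h',a,b,0)\sim G(h').$$
The first and last steps are Remark \ref{replace}(1), and the third is a shear. The second step applies the automorphism of Lemma \ref{dilation}. The identity it requires holds in $A_a[t]$, hence in $A[t]$.

Choose $a_1,\dots,a_r$ without common zeros such that $F$ is $a_i$-ambient, and let $M_i$ be the corresponding exponents. Writing $t=\sum a_i^{M_i}b_i$, we obtain $(F_0,0^4)=G(0)\sim G(t)\sim(F,0^4)$.
\end{proof}

To produce $a$-ambient isotopies we need a general position statement.

\begin{nota}
Let $F,G$ be proper isotopies of $X$ in $\C^n$, and let $\theta=(L,L')\in\SL_n(\C)^2$. For $1\le i\le n$, let $\mu_i:X\times\C\to\C^{n-1}$ consist of the first $i-1$ entries of $L'G$ and the last $n-i$ entries of $LF$. Let $D_\theta\subset X\times\C$ be the set of $(x,\tau)$ such that, for some $i$, the map $\mu_i(\cdot,\tau)$ is not immersive at $x$ or takes the same value at $x$ and at another point.

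We call $\theta$ \emph{finite} if all the maps $(\mu_i,t)$ are finite. In that case $D_\theta$ is closed, because it consists of the points lying in a fiber of length at least $2$ of some $(\mu_i,t)$.
\end{nota}

\begin{lem}\label{general}
Let $n\ge d+3$.
\begin{enumerate}
\item A general $\theta$ is finite.
\item Given a closed subvariety $\Sigma\subset X\times\C$, for general $\theta$ one has $\dim(\Sigma\cap D_\theta)\le\dim\Sigma-2$.
\item If $\theta$ is finite and $0\ne a\in A$ vanishes on $D_\theta$, then $F\sim G$ over $\C[z^{\pm1},t]$, where $z=a$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i$ and nonzero vectors $v,v'\in\C^n$. Since $\SL_n$ is transitive on nonzero vectors, the condition
\begin{equation}\label{rows}
\text{the last $n-i$ entries of $Lv$ and the first $i-1$ entries of $L'v'$ vanish}
\end{equation}
has codimension $n-1\ge d+2$ in $\theta$.

(1) Take the closure of the image of $(F,G,t)$ in $\PP^n\times\PP^n\times\C$. Its part $\partial$ on which the first two components are both at infinity has dimension at most $d$. If $(\mu_i,t)$ is not proper, it stays bounded along a sequence leaving all compact sets. Along this sequence $F$ and $G$ tend to infinity, so a limit point $([v],[v'],\tau)\in\partial$ satisfies \eqref{rows}. For general $\theta$ there is no such point.

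(2) The triples $(x,\tau,\zeta)$, where $(x,\tau)\in\Sigma$ and $\zeta$ is a point of $X\setminus\{x\}$ or a tangent direction at $x$, form a set of dimension at most $\dim\Sigma+d$. The differences or derivatives of $F_\tau$ and $G_\tau$ attach nonzero vectors $v,v'$ to each triple. The point $(x,\tau)$ lies in $D_\theta$ exactly when \eqref{rows} holds for some $\zeta$ and $i$. Counting dimensions gives the claim.

(3) The map $(\mu_i,t,a):X_a\times\C\to\C^n\times\C^*$ is a finite injective immersion. So $\mu_i$ generates $A_a[t]$ over $\C[z^{\pm1},t]$. By Remark \ref{replace}(1) we can replace the entries of $LF$ by those of $L'G$, in the order $i=1,\dots,n$.
\end{proof}

\begin{cor}\label{generic}
Let $F$ be a proper isotopy and $n\ge d+3$. There is a closed subset $Z\subsetneq X$ such that $F$ is $a$-ambient for every nonzero $a$ vanishing on $Z$.
\end{cor}

\begin{proof}
Apply Lemma \ref{general} with $G=F_0$ and $\Sigma=X\times\C$. Let $Z$ be the closure of the projection of $D_\theta$ to $X$. Its dimension is at most $d-1$.
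\end{proof}

The difficulty is to deal with the points of $Z$. On an affine space, translations do this.

\begin{prop}\label{affine}
If $F$ is a proper isotopy of $\C^m$ in $\C^n$ and $n\ge m+3$, then $(F,0^4)$ is ambient.
\end{prop}

\begin{proof}
For $v\in\C^m$ put $F^v(x,t)=F(x+tv,t)$. This is a proper isotopy with $F^v_0=F_0$. We claim that it is locally ambient for general $v$.

Take $G(x,t)=(x,0^{n-m})$ in Lemma \ref{general}. By part (2), the constructible set $\{(\theta,x,t):(x,t)\in D_\theta\}$ is not dense. So it lies in the zero set of a nonzero polynomial $\Delta(\theta;x,t)$. Let $\Delta^+$ be its homogeneous part of top degree in $(x,t)$. Choose $v$ so that $\Delta^+(\theta;v,1)$ is not identically zero in $\theta$.

Fix $o\in\C^m$. For general $\theta$ we have $\Delta^+(\theta;v,1)\ne0$, the pair $\theta$ is finite, and $D_\theta$ misses the line $\{(o+tv,t)\}$. The polynomial $\Delta(\theta;x+tv,t)$ in $t$ then has a nonzero constant leading coefficient. Therefore the closed set $\{(x,t):(x+tv,t)\in D_\theta\}$ is finite over the $x$-space. Its image is closed and misses $o$, so some polynomial $a(x)$ vanishes on this image but not at $o$.

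Lemma \ref{general}(3), applied to $F^v$ and $G^v$, gives $F^v\sim G^v\sim G$ over $\C[z^{\pm1},t]$. Setting $t=0$ gives $F_0\sim G$ as well. So $F^v$ is $a$-ambient, which proves the claim.

Choose $v$ that works both for $F$ and for the constant isotopy $F_0$. By Theorem \ref{patch},
$$(F_t(x+tv),0^4)\sim(F_0(x),0^4)\sim(F_0(x+tv),0^4)\quad\text{over }\C[t].$$
It remains to substitute $x-tv$ for $x$.
\end{proof}

\section{The proof of Theorem \ref{main}}

We first pass from an affine space to its principal open subsets.

\begin{lem}\label{open}
Let $B=\C[x_1,\dots,x_m]$, $0\ne a\in B$ and $l\ge m+2$. Let $H\in B_a[t]^l$ generate $B_a[t]$ over $\C[z^{\pm1},t]$, where $z=a$. Suppose that $H_0\sim(x,0^{l-m})$ over $\C[z^{\pm1}]$. Then $(H,0^5)\sim(H_0,0^5)$ over $\C[z^{\pm1},t]$.
\end{lem}

\begin{proof}
After applying an element of $E_l(\C[z^{\pm1}])$ we may assume that $H_0=(x,0^{l-m})$. Then $H=H_0+te$ with $e\in B_a[t]^l$. Hence $G=(H_{a^Mt},a)$ has entries in $B[t]$ for large $M$.

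Each entry of $e$ is a polynomial in $H,t,a,a^{-1}$. Substitute $a^Mt$ for $t$ in the identity $H_0=H-te$. For large $M$ the negative powers of $a$ disappear, and $x_1,\dots,x_m$ become polynomials in $G$ and $t$. So $G$ is a proper isotopy of $\C^m$ in $\C^{l+1}$.

By Proposition \ref{affine}, $(G,0^4)\sim(G_0,0^4)$ over $\C[t]$. Substituting $t/z^M$ for $t$ gives $(H,a,0^4)\sim(H_0,a,0^4)$ over $\C[z^{\pm1},t]$. The entry $a$ is removed by the translation by $-z$.
\end{proof}

\begin{conv}\label{setup}
Let $d\ge1$ and $n\ge d+3$. Fix a proper isotopy $F$ of $X$ in $\C^n$ and a point $o\in X$. Identify $X$ with $F_0(X)$. Enlarge the set $Z$ of Corollary \ref{generic} so that it has pure dimension $d-1$ and contains $o$.

Write $\xi=(y_1,\dots,y_d)$ and $\eta=y_{d+1}$, and put $\pi=\xi|_X$ and $p=(\xi,\eta)|_X$. After applying to $F$ a translation and a general element of $\SL_n(\C)$, we may assume that
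\begin{enumerate}
\item[(i)] $o$ is the origin, and $\pi:X\to\C^d$ is finite and is \'etale at $o$;
\item[(ii)] $p^{-1}(0)=\{o\}$ and $Z\cap\pi^{-1}(0)=\{o\}$.
\end{enumerate}
Here (ii) holds because $\dim X<d+1$ and $\dim Z<d$.

Let $P(\xi,\eta)$ and $Q(\xi)$ be reduced equations of the hypersurfaces $p(X)$ and $\pi(Z)$, and put $q=Q\circ\pi$. Then $P$ is irreducible and does not divide $Q$. By Nakayama's lemma, the finite maps $p$ and $\pi|_Z$ are closed embeddings over neighborhoods of the origin. In particular $P_\eta(0)\ne0$, by (i).
\end{conv}

\begin{lem}\label{hensel}
Let $\cO$ be the local ring of $\C^d$ at $0$. For every $N\ge1$ there is $Y\in\cO$ with $Y(0)=0$ and $P(\xi,Y)\in Q^N\cO$.
\end{lem}

\begin{proof}
Since $\pi|_Z$ is a closed embedding over a neighborhood of $0$, some $Y\in\cO$ agrees there with $\eta|_Z$. Then $Y(0)=0$, and $P(\xi,Y)$ vanishes on $\pi(Z)$ near $0$. This settles the case $N=1$. Newton's step $Y\mapsto Y-P(\xi,Y)/P_\eta(\xi,Y)$ passes from $N$ to $2N$.
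\end{proof}

The next statement extends $F$ from a neighborhood of $o$ to an open subset of $\C^{d+1}$.

\begin{prop}\label{extend}
Under Convention \ref{setup} there are a polynomial ring $B$ in $d+1$ variables, an element $a\in B$, and a tuple $H\in B_a[t]^{n+2}$ satisfying the hypotheses of Lemma \ref{open}, with the following property. There are $\bar a\in A$ with $\bar a(o)\ne0$ and a homomorphism $\rho:B_a\to A_{\bar a}$ such that $\rho(a)=\bar a$ and $\rho(H)=(F,q,0)$.
\end{prop}

\begin{proof}
We work inside $\C(\xi,\eta)[t]$.

\emph{Step 1: a rational extension.} Since $p$ is a closed embedding over a neighborhood of $0$, there are $c\in\C[\xi,\eta]$ with $c(0)\ne0$ and a map
$$\iota=(\xi,\eta,\iota_{d+2},\dots,\iota_n),\qquad\iota_j\in\C[\xi,\eta,c^{-1}],$$
such that $\iota\circ p=F_0$ wherever $c\circ p\ne0$. As $q$ vanishes on $Z$, the isotopy $F$ is $q$-ambient. So there is $\Theta_{z,t}\in E_n(\C[z^{\pm1},t])$ with $\Theta_{q,t}(F_0)=F$. Replacing it by $\Theta_{z,t}\Theta_{z,0}^{-1}$, we may assume that $\Theta_{z,0}={\rm id}$. Put
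$$T=\Theta_{Q,t}(\iota)\in\C[\xi,\eta,t,(cQ)^{-1}]^n.$$
Then $T_0=\iota$ and $T\circ p=F$.

\emph{Step 2: removing the poles.} Choose polynomial maps $\tilde F(y,t)$ and $\Xi(y,t)$ with $\tilde F(F_0,t)=F$ and $\Xi(F,t)=p$. The second exists because $F$ is proper. Both $T-\tilde F(\iota,t)$ and $(\xi,\eta)-\Xi(T,t)$ vanish on $\{P=0\}$. Hence, for some $K$,
\begin{equation}\label{two}
T=\tilde F(\iota,t)+\frac{P}{(cQ)^K}\,e,\qquad(\xi,\eta)=\Xi(T,t)+\frac{P}{(cQ)^K}\,e',
\end{equation}
where $e$ and $e'$ have entries in $\C[\xi,\eta,t]$.

Since $\iota=\Theta_{Q,t}^{-1}(T)$, both $\xi$ and $\eta$ have entries in $\C[T,Q^{\pm1},t]$. So there is $N>K$ such that the entries of $Q^{N-K}e'$ lie in $\C[T,Q,t]$. Put
$$w=\frac{P}{c^KQ^N},\qquad H=(T,Q,w).$$
Then $P/(cQ)^K=wQ^{N-K}$, and \eqref{two} shows that
\begin{equation}\label{gen}
T\in\C[\xi,\eta,w,c^{-1},t]^n\qquad\text{and}\qquad\C[\xi,\eta,w]\subset\C[H,t].
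\end{equation}

\emph{Step 3: local coordinates.} For this $N$ take $Y$ from Lemma \ref{hensel}, and write
$$P=Q^NS+(\eta-Y)U,\qquad S\in\cO,\quad U\in\cO[\eta].$$
Then $U(0)=P_\eta(0)\ne0$. Put $\omega=(\eta-Y)/Q^N$. The functions $\xi,\omega$ are algebraically independent, and
\begin{equation}\label{omega}
\eta=Y+Q^N\omega,\qquad c^Kw=S+\omega U.
\end{equation}
Let $c_0\in\C[\xi]$, with $c_0(0)\ne0$, be a common denominator of $Y$, $S$ and $U$. Put $B=\C[\xi,\omega]$ and $a=c_0^{L}cU$. For large $L$, the element $a$ is a multiple of $c_0$ both in $B$ and in $\C[\xi,\eta]$. As a polynomial in $\xi,\eta$ it does not vanish at $0$.

The elements $c_0$, $c$ and $U$ are units both in $B_a$ and in $\C[\xi,\eta,w]_a$. So \eqref{omega} gives
\begin{equation}\label{same}
B_a=\C[\xi,\eta,w]_a.
\end{equation}

\emph{Step 4: verification.} By \eqref{gen} and \eqref{same}, the entries of $H$ lie in $B_a[t]$ and generate it over $\C[a^{\pm1},t]$.

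In $H_0=(\iota,Q,w)$ the entries $\xi,\eta,w$ already generate $B_a$ over $\C[a^{\pm1}]$. By Remark \ref{replace}(1) we may replace the entry $Q$ by $\omega$. Now $\xi,\omega$ generate, so we may replace $\eta$ by $\omega$, and then all later entries by $0$. Thus $H_0\sim(\xi,\omega,0,\dots,0)$ over $\C[z^{\pm1}]$, as Lemma \ref{open} requires.

Finally, $P$ divides none of $a$, $c$, $Q$. By \eqref{same}, every element of $B_a$ can therefore be restricted to $\{P=0\}$ and pulled back by $p$. This defines a homomorphism $\rho$ with $\rho(w)=0$. Its image lies in $A_{\bar a}$, where $\bar a=a\circ p$ and $\bar a(o)\ne0$. By Step 1, $\rho(H)=(F,q,0)$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
If $X$ is a point, translations suffice. So let $d\ge1$.

Suppose first that $F$ is proper and $n\ge d+3$. Fix $o\in X$, apply Lemma \ref{open} to the tuple $H$ of Proposition \ref{extend}, and then apply $\rho$. We obtain
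$$(F,q,0^6)\sim(F_0,q,0^6)\quad\text{over }\C[z^{\pm1},t],\quad z=\bar a.$$
By Remark \ref{replace}(1), the entry $q$ can be replaced by $0$ on both sides. Hence $(F,0^7)$ is $\bar a$-ambient. As $o$ was arbitrary, $(F,0^7)$ is locally ambient. By Theorem \ref{patch}, $(F,0^{11})$ is ambient.

For a proper $F$ in any codimension, apply this to $(F,0^3)$. For an arbitrary isotopy, apply it to $(F,b,0^2)$ with $b$ from Lemma \ref{proper}, and note that $(F_\tau,b_\tau)\sim(F_\tau,0)$ over $\C$ for $\tau=0,1$. \qed

\begin{lem}\label{converse}
If two closed embeddings of $X$ into $\C^m$ differ by an automorphism of $\C^m$, then they are isotopic in $\C^{m+1}$.
\end{lem}

\begin{proof}
Rescaling the new coordinate, extend the automorphism to $\C^{m+1}$ with Jacobian $1$. Write the extension as $\sigma\circ\Phi$, where $\sigma$ is a product of affine shears and $\Phi$ is tangent to the identity at the origin. Let $\sigma_t$ be obtained by multiplying by $t$ the polynomial added by each shear. The automorphisms $y\mapsto\sigma_t(\Phi(ty)/t)$ join the identity to $\sigma\circ\Phi$.
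\end{proof}

\subsection*{Proof of Corollary \ref{appl}}
Statement (1) follows from Theorem \ref{main} and Lemma \ref{converse}. For (2), use the isotopy $\exp(t\delta_1)\cdots\exp(t\delta_r)$, where the $\delta_i$ are locally nilpotent derivations of $A$. For (4), note that passing from $\C^n$ to $\C^{n+14}$ raises the number of generators of the ideal by an integer between $0$ and $14$.

For (3) we may assume that $n>d$. Write the points of $X$ as $(y,v)$, with $y$ in the base and $v$ in the fiber. The base is smooth and affine, so it has a closed embedding $j$ into $\C^{2e+1}$. Let $f:X\to\C^n$ be a closed embedding. Shears take $(f,0^{2e+1})$ to $(f(y,v)-f(y,0),j(y))$. The isotopy
$$\bigl((f(y,tv)-f(y,0))/t,\ j(y)\bigr)$$
joins the latter to $(\alpha_y(v),j(y))$, where $\alpha$ is a fiberwise injective map of $X$ to the trivial bundle of rank $n$.

Given two such maps $\alpha,\beta$, take a general $\gamma$ in a finite-dimensional space of bundle maps that spans at every point. The triples $(y,[v],t)$ form a set of dimension at most $d<n$. So $(1-t)\alpha+t\beta+t(1-t)\gamma$ is fiberwise injective for all $t$, and gives one more isotopy. Thus shears and isotopies in $\C^{n+2e+1}$ connect $\Psi$ to the inclusion. Apply Theorem \ref{main} to each of these isotopies. \qed

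\section{Specialization}

Theorem \ref{special} is proved by converting a degeneration over an arbitrary curve into an isotopy. We need the formal triviality of families of embeddings.

\begin{lem}\label{formal}
Let $g\in A[[t]]^l$ with $l>n$. Suppose that the first $n$ entries of $g_0$ generate $A$ and that its other entries vanish. Then for every $j\ge1$ there is $g'\in A[t]^l$ such that $g'\sim g_0$ over $\C[t]$ and $g'\equiv g\pmod{t^j}$.
\end{lem}

\begin{proof}
For $j=1$ take $g'=g_0$. Given $g'$ for some $j$, write $g-g'\equiv t^je(g_0)\pmod{t^{j+1}}$, where $e=(e_1,\dots,e_l)$ consists of polynomials in $y_1,\dots,y_n$. For each $i\le n$ apply successively
$$y_{n+1}\mapsto y_{n+1}+e_i,\qquad y_i\mapsto y_i+t^jy_{n+1},\qquad y_{n+1}\mapsto y_{n+1}-e_i.$$
These shears add $t^je_i(g_0)$ to the $i$-th entry modulo $t^{j+1}$. They change the $(n+1)$-st entry by a multiple of $t^j$ and fix the others. After this, the discrepancy modulo $t^{j+1}$ lies only in the entries $i>n$. Shears adding $t^j$ times a polynomial in $y_1,\dots,y_n$ remove it.
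\end{proof}

\subsection*{Proof of Theorem \ref{special}}
For some $D$ there are infinitely many $c$ such that $f_c=\phi\circ g_c$ for an automorphism $\phi$ with $\deg\phi,\deg\phi^{-1}\le D$. These pairs $(c,\phi)$ form a scheme of finite type that dominates $C$. Hence $f$ and $g$ differ by an automorphism over an algebraic closure $K$ of $\C(C)$.

As an abstract field $K$ is isomorphic to $\C$, so Lemma \ref{converse} and Theorem \ref{main} hold over $K$. After appending $15$ zero entries to $f$ and $g$, we therefore have $f=\phi(g)$ with $\phi\in E_{n+15}(K)$.

Fix $c\in C$ and embed $K$ into the field of Puiseux series at $c$. For a suitable root $t$ of a local parameter, the shears composing $\phi$ have coefficients in $\C((t))$. Also $f,g\in A[[t]]^{n+15}$, with constant terms $f_c,g_c$.

Truncate the coefficients of these shears at a high order to get $\phi'\in E_{n+15}(\C[t^{\pm1}])$. Take $g'$ from Lemma \ref{formal} with $j$ large, and put $F=\phi'(g')$. By $t$-adic continuity, the entries of $F-f$ lie in $tA[[t]]$. So $F\in A[t]^{n+15}$ and $F_0=f_c$.

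For $\tau\ne0$ we have $F_\tau\sim g_c$ over $\C$. In particular $F$ is an isotopy. By Theorem \ref{main}, $f_c$ and $g_c$ differ by a composition of shears of $\C^{n+29}$. \qed

\section{The case of singular varieties}\label{sing}

Both examples in Theorem \ref{sharp} rest on the following obstruction.

\begin{lem}\label{jacobian}
Let $Y\subset\C^N$ be a hypersurface, $M\in\GL_m(\C[Y])$ and $X=Y\times\C^m\subset\C^{N+m}$. Suppose that $\Psi(y,v)=(y,M(y)v)$ extends to an automorphism $\Phi$ of $\C^{N+m+k}$. Then the class of $M$ in $K_1(\C[Y])$ is represented by a matrix of size $k+1$.
\end{lem}

\begin{proof}
Let $P$ be a reduced equation of $Y$, let $z=(z_1,\dots,z_k)$ be the new coordinates, and let $\tilde M$ be a polynomial matrix extending $M$. The entries of $\Phi-(y,\tilde M(y)v,z)$ lie in the ideal $(P,z_1,\dots,z_k)$. Along $Y\times\{0\}\times\{0\}$, the Jacobian matrix of $\Phi$ therefore has the form
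$$J=\operatorname{diag}(1,M,1)\,(1+UV),$$
where $U$ has $k+1$ columns and $V$ has $k+1$ rows.

The class of $J$ comes from $K_1(\C[y,v,z])=\C^*$. By Vaserstein's identity, $1+UV$ has the same class as $1+VU$. So $M$ has the class of $(1+VU)^{-1}$ times a nonzero constant.
\end{proof}

\subsection*{Proof of Theorem \ref{sharp}}
(1) Take $j>k+1$ and $Y=\{y_1^2+\dots+y_{2j}^2=1\}$. Clifford multiplication between the half-spin modules gives a matrix $M(y)$ of linear forms that is invertible on $Y$. Its restriction to the real sphere $S^{2j-1}\subset Y$ generates $\pi_{2j-1}(\GL(\C))\cong\mathbb Z$ \cite{ABS}. The group $\pi_{2j-1}(\GL_{k+1}(\C))$ is finite, so the class of $M$ has no representative of size $k+1$. By Lemma \ref{jacobian}, $\Psi$ does not extend.

(2) Take $r\ge2$ with $r>k$. Let $Y=\{y_0^2+\dots+y_{2r}^2=0\}$ be the cone over the smooth quadric $V\subset\PP=\PP^{2r}$. It is normal. Put $R=\C[Y]$.

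The kernel $\tilde K_1(R)$ of $K_1(R)\to K_1(\C)$ is a $\Q$-vector space. By \cite[Theorem 1.13(d) and Corollary 2.10]{CHWW}, its eigenspace of weight $r+1$ for the Adams operations is
$$\bigoplus_{s\ge1}H^{r-1}\bigl(V,\Omega^r_{V/\Q}(s)\bigr).$$
Since $V$ is defined over $\Q$, this contains $H^{r-1}(V,\Omega^r_V(1))$, with forms now taken over $\C$.

To see that the latter group is nonzero, consider for $r\le i\le2r-2$ and $s=2(i-r)+1$ the exact sequence
$$0\to\Omega^i_V(s)\to\Omega^{i+1}_{\PP}(s+2)|_V\to\Omega^{i+1}_V(s+2)\to0.$$
By Bott's formula the middle sheaf has no higher cohomology. For $i=2r-2$ it equals $T_{\PP}(-2)|_V$, which has no sections by the Euler sequence. So the connecting maps embed $H^0(V,\Omega_V^{2r-1}(2r-1))=H^0(V,\cO_V)=\C$ into $H^{r-1}(V,\Omega^r_V(1))$.

Choose a nonzero $\alpha\in\tilde K_1(R)$ of weight $r+1$. We use two standard properties of the $\gamma$-operations on $K_1$ (see \cite{So}). The operation $\gamma^l$ kills the class of every matrix of size less than $l$. On elements of weight $l$ it is multiplication by $(-1)^{l-1}(l-1)!$. Thus $\gamma^{r+1}(\alpha)\ne0$, and $\alpha$ has no representative of size $k+1\le r$.

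Represent $\alpha$ by a matrix $M$. Then $M(0)$ has determinant $1$, and after multiplying by $M(0)^{-1}$ we may assume that $M(0)=1$. The maps $(y,v)\mapsto(y,M(ty)v)$ form a proper isotopy joining the identity of $X=Y\times\C^m$ to $\Psi$. By Lemma \ref{jacobian}, $\Psi$ does not extend. \qed

\begin{rem}
The proof of Theorem \ref{main} used smoothness in two places: in counting tangent directions in Lemma \ref{general}, and in choosing the projection of Convention \ref{setup}. It needs only $11$ additional coordinates for a proper isotopy of codimension at least $3$. We do not claim that any of our constants is optimal.

Theorem \ref{main} stops short of an extension inside $\C^n$ itself, and by \cite{OAI} it must do so in codimension one. We do not know whether, for an arbitrary smooth affine $X$, the additional coordinates can be dropped once the codimension exceeds a universal bound.
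\end{rem}

\end{document}
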